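# Chiral partners of doubly heavy baryons beyond leading order: The complete $\alpha_s^2$ hyperfine correction and a protected radiative ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Zahed have predicted the parity doublets of strange doubly heavy baryons from leading-order heavy-quark–diquark symmetry. We carry their hyperfine, parity-gap and electric-dipole relations to the next order. The main result is the complete order-$\alpha_s^2$ chromomagnetic moment of a Coulombic diquark. Its two-loop static part reduces to a classical Yang–Mills problem, which we solve in closed form, and its binding part cancels for equal quark masses. In each parity sector the $3/4$ hyperfine relation acquires the factor $1+\alpha_s^2/8+\lambda/(2m_Q)$, where $\lambda$ is fixed by the mass dependence of the corresponding meson splitting. This replaces an earlier partial calculation and shows that power corrections begin at first order in $1/m_Q$. The E1 pattern $1:8:4:5$ receives first-order corrections, but its double ratio $5/32$ does not. A new Belle and Belle II measurement fixes the correction to the two radiative branching ratios. The mass relations are asymptotic, and at physical quark masses the uncalculated effect of the diquark size can be as large as the terms derived here, or larger.

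## I. Introduction

Two heavy quarks in a color antitriplet act on light degrees of freedom like one heavy antiquark. Savage and Wise [1] used this heavy-quark–diquark symmetry (HDS) to relate baryon and meson hyperfine splittings. Brambilla, Vairo and Rösch [2] and Fleming and Mehen [3] established the ratio $3/4$ in effective field theory. Combined with chiral doubling [4], HDS implies baryonic counterparts of $D_{s0}^*(2317)$ and $D_{s1}(2460)$ [5].

Nowak and Zahed [6] recently applied this framework to the 2026 LHCb discoveries. Their least model-dependent results include the $3/4$ relation in both parity sectors and the reduced E1 ratio $1:8:4:5$. They also transfer the meson parity gaps to the baryons. All of these statements hold at leading order.

The corrections are only partly known. Reference [2] showed that the diquark chromomagnetic coupling has no correction of order $\alpha_s$ relative to the quark coupling, and left the two-loop term open. Mehen and Mohapatra [7] evaluated one contact operator and found a correction of size $\alpha_s^2/9$. They also argued that nonperturbative corrections start at $1/m_Q^2$, an estimate quoted in Ref. [6].

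This paper makes four contributions.

1. **The complete $\alpha_s^2$ correction.** We calculate the missing two-loop static coefficient and combine it with the full binding correction, for arbitrary quark masses (Sec. III).
2. **The first power correction.** The hyperfine relation has a $1/m_Q$ correction determined by meson quantities alone (Sec. IV).
3. **Radiative relations with spin breaking.** One combination of the four E1 widths is protected at first order. The corrections to the branching ratios follow from a measured meson ratio (Sec. V).
4. **A short-distance lattice test.** The tensor spin potential of two static quarks has a calculable two-loop limit (Sec. VIII).

Several ingredients are established. Bound-state $g$ factors are known in QED [8], and the diquark mass has been used in kinetic corrections before [9]. Classical color charges were introduced and studied in Ref. [10], and our color argument is related to non-Abelian exponentiation [11]. To our knowledge, the two-loop coefficient, the explicit $1/m_Q$ hyperfine correction and the first-order E1 relations are new.

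## II. State assignments and inputs

A spin-one S-wave diquark and a strange light cloud with $j=\frac12$ form a doublet with $J=\frac12,\frac32$. We write $\Omega_J$ for the positive-parity doublet and $X_J$ for the negative-parity one, with hyperfine splittings $\delta_+$ and $\delta_-$. The same two clouds form the meson doublets $H=(0^-,1^-)$ and $G=(0^+,1^+)$, with splittings $\delta_H$ and $\delta_G$. Define

$$
\delta_+=\tfrac34\,\delta_H(1+\epsilon_+),\qquad \delta_-=\tfrac34\,\delta_G(1+\epsilon_-). \tag{1}
$$

The reference spectrum of Ref. [6] sets $\epsilon_\pm=0$.

We work in the limit in which HDS is derived,

$$
m_Q\gg m_Q\alpha_s\sim 1/r\gg m_Q\alpha_s^2\gg\Lambda, \tag{2}
$$

where $r$ is the diquark size and $\Lambda$ is the scale of the cloud. Error terms are quoted up to logarithms. Isospin breaking and the small widths of the excited doublets are neglected in the mass formulas. No assumption is made about the internal structure of the $G$ cloud.

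For comparison we keep the inputs of Ref. [6]:

- The quark masses are $m_c=1.53$ GeV and $m_b=4.73$ GeV.
- The splitting $\delta_H$ is $143.8$ MeV for $D_s$ and $48.5$ MeV for $B_s$.
- The centroid parity gap is $347.8$ MeV for $D_s$ and $332$ MeV for $B_s$.

The last number assumes that $B_{s0}^*(5700)$ is the scalar partner and that $\delta_G=\delta_H$ for $B_s$.

## III. The diquark chromomagnetic moment

Let $\mathbf s_i$ and $T_i^a$ be the quark spins and color generators, and let $T^a=T_1^a+T_2^a$. The ground-state antitriplet diquark couples to a slowly varying chromomagnetic field through

$$
H_{\rm mag}=-\sum_{i=1,2}\frac{c_F^{(i)}}{2m_i}\,(1+\eta_i)\;\mathbf s_i\cdot g\mathbf B^aT^a . \tag{3}
$$

Here $c_F^{(i)}$ is the usual heavy-quark coefficient, which also appears in the meson. With mass fractions $z_i=m_i/(m_1+m_2)$, our result is

$$
\boxed{\;\eta_1=\frac{\alpha_s^2}{8}+\frac{2\alpha_s^2}{27}\,(z_1-z_2)(2+z_1z_2)+O(\alpha_s^3)\;} \tag{4}
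$$

and $\eta_2$ follows by exchanging the labels.

### A. Contributions at order $\alpha_s^2$

We determine $\eta_i$ from the diquark energy in a weak constant external field, to first order in that field. The threshold expansion [12] separates the contributions as follows, with relative velocity $v\sim\alpha_s$.

Hard gluons produce $c_F$. They also produce four-quark operators containing $\mathbf B$, but these are suppressed by $|\psi(0)|^2/m_Q^3\sim v^3$.

Among the soft and potential terms, a spin-dependent operator of order $1/m_Q^{1+k}$ is suppressed by $v^k$. We therefore need $k=0$ through two loops, $k=1$ with one gluon exchange, and $k=2$ at tree level. The only one-body term with $k=1$ involves the electric field and does not contribute without an exchanged gluon.

Ultrasoft loops with no multipole or additional $1/m_Q$ vertex are those of a point source, and they cancel in the matching. A single dipole factor vanishes by the parity of the relative motion. Two dipole factors, or one more $1/m_Q$ vertex, give $\alpha_sv^2=O(\alpha_s^3)$.

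This leaves a static term ($k=0$) and a binding term ($k=1,2$).

### B. The two-loop static term

Consider two static quarks in the antisymmetric representation of SU($N$), and define $t^{kl}=\hat r^k\hat r^l-\frac13\delta^{kl}$. Their coupling is

$$
H_{\rm stat}=-\sum_i\frac{c_F^{(i)}}{2m_i}\,s_i^k\,gB^{la}T^a
\left[\Big(1+\frac{N\alpha_s^2}{24}\Big)\delta^{kl}-\frac{N\alpha_s^2}{8}\,t^{kl}+O(\alpha_s^3)\right]. \tag{5}
$$

The correction arises because the Coulomb field between the quarks carries color. It supports a current that couples both to the quark's magnetic dipole and to the external field.

Appendix A shows that only this classical effect survives the color projection, and Appendix B evaluates it. Appendix C checks gauge independence and tests the method against a published two-loop result.

The tensor term averages to zero in an S wave. For $N=3$, Eq. (5) then gives the first term of Eq. (4).

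### C. The binding term

After color projection, the terms with $k=1,2$ are those of an Abelian bound state with potential $V=-2\alpha_s/(3r)$ and two equal external charges. Appendix D gives

$$
\eta_1^{\rm bind}=-\frac{\langle p^2\rangle}{2m_1^2}
+\langle rV'\rangle\left[\frac{1-2z_1^2}{6m_1}+\frac{1-2z_2^2}{3m_2}\right]
=\frac{v^2}{6}(z_1-z_2)(2+z_1z_2), \tag{6}
$$

where $v=2\alpha_s/3$. This is the second term of Eq. (4). For $m_2\to\infty$ it reduces to Breit's value $-v^2/3$.

For equal masses, the virial theorem gives

$$
\eta^{\rm bind}=\frac{\langle p^2\rangle}{m_Q^2}\Big(-\frac12+\frac16+\frac13\Big)=0 . \tag{7}
$$

### D. Comparison with the earlier calculation

The operator of Ref. [7] is a one-gluon-exchange term of relative size $\alpha_s\langle1/r\rangle/(3m_Q)$, so it belongs to the binding correction. Such a term has no separate meaning. A unitary transformation generated by $\{\mathbf r\cdot,\mathbf p\}\,\mathbf s\cdot\mathbf B$ trades it for the $p^2$ term, which is of the same order and was not included there.

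The complete binding correction vanishes for identical quarks. Their entire $\alpha_s^2$ correction is therefore the non-Abelian term (5), and the closeness of $1/8$ to $1/9$ is accidental.

## IV. Mass relations beyond leading order

### A. Hyperfine splittings

Write the meson splittings as

$$
\delta_{H,G}(m_Q)=\frac{c_FA_{H,G}}{m_Q}\left(1-\frac{\lambda_{H,G}}{m_Q}+\dots\right). \tag{8}
$$

Appendix E shows that a source of mass $M$ and spin $\mathbf S$ has the interaction $(A/M)(1-\lambda/M)\,\mathbf S\cdot\mathbf j$, at leading order in the matching coefficients. The constants $A$ and $\lambda$ are the same for the antiquark and the diquark, but the diquark has $M=2m_Q$.

The interval of $\mathbf S\cdot\mathbf j$ is $1$ in the meson and $\frac32$ in the baryon. Including Eq. (4), we obtain

$$
\boxed{\;\epsilon_+=\frac{\alpha_s^2}{8}+\frac{\lambda_H}{2m_Q},\qquad
\epsilon_-=\frac{\alpha_s^2}{8}+\frac{\lambda_G}{2m_Q}\;} \tag{9}
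$$

with remainders $O(\alpha_s^3)$, $O(\alpha_s\Lambda/m_Q)$ and $O(\Lambda^2r^2)$.

Reference [7] argued that the $1/m_Q$ term is absent because the spin–orbit operator has the same spin and color structure as the leading operator. The structure is indeed the same, but the coefficient scales differently, since each quark carries only half the diquark momentum. Second-order insertions of the $1/M$ operators scale in the same way. The relative power correction in the baryon is thus half of that in the meson, and it does not cancel in their ratio.

### B. Parity gaps and the ratio of hyperfine splittings

A quantity of the form $F(M)=F_\infty+F_1/M$ is determined by its two meson values:

$$
F(M)=(1-\xi)F_{B_s}+\xi F_{D_s},\qquad \xi=\frac{1/M-1/m_b}{1/m_c-1/m_b}. \tag{10}
$$

The weights are $\xi_{cc}=0.261$ and $\xi_{bb}=-0.239$.

The centroid parity gap $\Delta_\chi$ has this form. The chromomagnetic term is traceless in each doublet, so only the kinetic term contributes at order $1/M$. The remainders are $O(\alpha_s^2\Lambda^2/m_Q)$ and $O(\Lambda^3r^2)$.

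The ratio of the two hyperfine splittings also has this form, because $c_F$ and $\eta$ cancel in it to all orders. Hence

$$
\frac{\delta_--\delta_+}{\delta_+}
=(1-\xi)\left.\frac{\delta_G-\delta_H}{\delta_H}\right|_{B_s}
+\xi\left.\frac{\delta_G-\delta_H}{\delta_H}\right|_{D_s}
+O\!\left(\frac{\alpha_s\Lambda}{m_Q},\Lambda^2r^2\right). \tag{11}
$$

This replaces the relation $\delta_--\delta_+\simeq\frac34(\delta_G-\delta_H)$ of Ref. [6]. For $ccs$, about three quarters of the weight falls on the $B_s$ input.

## V. Radiative relations with first-order spin breaking

### A. A protected double ratio

Define $\widehat\Gamma_{if}=\Gamma(X_i\to\Omega_f\gamma)/k_{if}^3$, where $k_{if}$ is the photon momentum and the states are labeled by $2J$.

To first order in the interactions linear in the heavy spins, the E1 amplitude is a vector operator at most linear in $\mathbf S$. Here we use that $\mathbf s_1$ and $\mathbf s_2$ both act as $\mathbf S/2$ between spin triplets. For $j=\frac12$ the only such vectors are $\mathbf j$, $\mathbf S$ and $\mathbf S\times\mathbf j$. The Pauli algebra gives

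$$
\mathbf j\,(\mathbf S\cdot\mathbf j)=\tfrac14\mathbf S+\tfrac i2\,\mathbf S\times\mathbf j,\qquad
(\mathbf S\cdot\mathbf j)\,\mathbf j=\tfrac14\mathbf S-\tfrac i2\,\mathbf S\times\mathbf j .
$$

The general amplitude is therefore

$$
\mathbf d=d_0\left[\mathbf j+\gamma_i\,\mathbf j\,(\mathbf S\cdot\mathbf j)+\gamma_f\,(\mathbf S\cdot\mathbf j)\,\mathbf j\right]. \tag{12}
$$

Since $\mathbf S\cdot\mathbf j$ is diagonal, one correction depends only on the initial spin and the other only on the final spin. The hyperfine shift of the photon energy produces terms of the same form. With $\rho_{i,f}=1+3\,\mathrm{Re}\,\gamma_{i,f}$, the leading ratio of Ref. [6] becomes

$$
\widehat\Gamma_{11}:\widehat\Gamma_{13}:\widehat\Gamma_{31}:\widehat\Gamma_{33}
=1:8\rho_f:4\rho_i:5\rho_i\rho_f . \tag{13}
$$

Up to terms of second order in spin breaking,

$$
\boxed{\;\frac{\widehat\Gamma_{11}\widehat\Gamma_{33}}{\widehat\Gamma_{13}\widehat\Gamma_{31}}=\frac5{32}\;} \tag{14}
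$$

M2 amplitudes start at first order and do not interfere with E1 in unpolarized rates. Equation (14) thus applies to the full radiative widths.

It also does not require a compact diquark, because $\mathbf j$ may include the relative motion of the heavy quarks. It does require spin breaking to be perturbative. An accidental degeneracy, for example with the spin-singlet P-wave diquark levels studied in Ref. [13], would violate this condition.

### B. Matching to the measured meson ratio

For a compact source, $\gamma_{i,f}$ arise from one insertion of $H_{\rm mag}$ together with the light-quark current. The photon coupling to the heavy spin acts as the identity on the cloud at this order, so it cannot connect $G$ to $H$. The heavy convection current is already of order $1/M$ and only shifts $d_0$.

It follows that $\gamma^{\rm bar}=\frac12(1+\eta)\gamma^{\rm mes}$ for the same heavy flavor. The leading meson weights for $1^+\to1^-$ and $1^+\to0^-$ are $\frac23$ and $\frac13$, so

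$$
\rho_f-1=\tfrac34(1+\eta)(\rho_f^{\rm mes}-1),\qquad
\rho_f^{\rm mes}\equiv\frac{\widehat\Gamma(1^+\to1^-\gamma)}{2\,\widehat\Gamma(1^+\to0^-\gamma)}=1+2\,\mathrm{Re}\,\gamma_f^{\rm mes}. \tag{15}
$$

Belle and Belle II [14] have now measured

$$
\frac{\Gamma[D_{s1}(2460)\to D_s^*\gamma]}{\Gamma[D_{s1}(2460)\to D_s\gamma]}=0.74\pm0.05\pm0.06 .
$$

With photon momenta of $322.8$ and $442.1$ MeV, this gives $\rho_f^{\rm mes}=0.95\pm0.10$. For $ccs$ we obtain

$$
\frac{\widehat\Gamma_{13}}{\widehat\Gamma_{11}}=7.7\pm0.6,\qquad
\frac{\widehat\Gamma_{33}}{\widehat\Gamma_{31}}=1.20\pm0.10 . \tag{16}
$$

Scaling $\rho_f-1$ with $c_F/m_Q$ gives $7.9\pm0.2$ and $1.24\pm0.03$ for $bbs$. These errors are experimental only. Second-order terms are not included, and the partial cancellation in the leading $D_s$ amplitude may enhance them.

## VI. Numerical results and the size of the remainder

For illustration, take the leading-logarithmic ratio $c_F(m_b)/c_F(m_c)=(0.22/0.35)^{9/25}=0.846$. Equation (8) and the two meson splittings then give $\lambda_H\simeq0.39$ GeV. This value depends on how the series for $c_F$ is summed [15], whereas Eq. (11) does not involve $c_F$.

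Table I lists the calculated terms, using the soft couplings of Ref. [7].

**Table I.** Point-source results. Splittings are in MeV, and finite-size remainders are omitted.

| System | $\alpha_s$ | $\alpha_s^2/8$ | $\lambda_H/2m_Q$ | $\delta_+$, Ref. [6] | $\delta_+$, Eq. (9) | $\Delta_\chi$, Ref. [6] | $\Delta_\chi$, Eq. (10) |
|---|---|---|---|---|---|---|---|
| $ccs$ | 0.52 | 0.034 | 0.13 | 107.9 | 125 | 349 | 336 |
| $bbs$ | 0.35 | 0.015 | 0.04 | 36.4 | 38 | 332 | 328 |

These entries should not be read as precision mass predictions. Two comparisons indicate the size of what is omitted.

First, lattice QCD gives $\delta_+$ of about $84$ MeV for $ccs$ and $36$ MeV for $bbs$, each uncertain by several MeV [16]. The bottom value agrees with Table I. The charm value lies below the leading-order result, while both calculated corrections are positive, so it requires a remainder near $-0.4$ in $\epsilon_+$. This is plausible because $\Lambda r$ is not small for charm. Rough scaling with $r^2$ suggests a remainder of order $10\%$ even for bottom.

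Second, Eq. (10) also applies to the strange–nonstrange centroid difference. That difference is $103.0$ MeV for charm mesons and $89.8$ MeV for bottom mesons [17], so a pointlike $cc$ source gives $93$ MeV. The measured $\Omega_{cc}-\Xi_{cc}$ difference is $105$ MeV [6]. Its agreement with the charm-meson value therefore involves a cancellation of about $10$ MeV between recoil and the remainder.

## VII. Mixed-flavor extension: $bcs$

The $bcs$ spin Hamiltonian of Ref. [6] contains $a\,\mathbf s_c\cdot\mathbf j+b\,\mathbf s_b\cdot\mathbf j$. The binding term no longer cancels. At leading power, Eq. (4) gives

$$
a=\tfrac12\delta_{D_s}\,(1+0.042\,\alpha_s^2),\qquad
b=\tfrac12\delta_{B_s}\,(1+0.208\,\alpha_s^2), \tag{17}
$$

where $\delta_{D_s}$ and $\delta_{B_s}$ are the meson splittings for the same cloud.

Equation (10) gives $\xi_{bc}=-0.117$ and a point-source parity gap of $330$ MeV. Reference [6] used the midpoint $340.5$ MeV of the two meson gaps. Since the $bc$ source is heavier than a $b$ quark, its recoil term places the gap just outside that interval.

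## VIII. Experimental and lattice tests

The two-loop coefficient can be tested with static quarks, whose separation can be made small at will. In the Born–Oppenheimer theory of Ref. [18], the heavy-spin interaction is

$$
\frac1{m_Q}\left[V^{s1}(r)\,\mathbf S\cdot\mathbf j+V^{s2}(r)\,S^kt^{kl}j^l\right].
$$

For either cloud, Eq. (5) predicts the short-distance limits

$$
\frac{V^{s1}(r)}{c_FA/2}\to1+\frac{\alpha_s^2(1/r)}8,\qquad
\frac{V^{s2}(r)}{V^{s1}(r)}\to-\frac38\,\alpha_s^2(1/r). \tag{18}
$$

The second ratio vanishes at tree level and is independent of the normalization of the chromomagnetic operator.

Equation (11) can be tested by comparing baryons with quark mass $m_Q$ to mesons with quark mass $2m_Q$ on the same ensembles.

Equation (14) needs only the ratio of the two radiative branching fractions of each $X_J$. Production rates and total widths cancel.

## IX. Conclusions

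The perturbative correction to the $3/4$ hyperfine relation is $+\alpha_s^2/8$ in both parity sectors. For identical quarks it comes entirely from the color current of the field between them. The first power correction is $\lambda/(2m_Q)$ and is fixed by the meson spectrum.

The radiative double ratio $5/32$ survives first-order spin breaking. The new $D_{s1}(2460)$ data indicate that the first-order corrections to the two branching ratios are small.

We have not calculated the finite-size remainders, which now limit the mass predictions. The absolute widths and the pion and kaon channels of Ref. [6] are also outside this analysis.

## Appendix A: Reduction of the two-loop term to a classical problem

Take two static sources in arbitrary color representations. Use the background Coulomb gauge $\mathbf D\cdot\mathbf a=0$, where $\mathbf a$ is the quantum gluon field. We need only terms linear in $\mathbf s_1$, so this spin can be treated as a number.

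Rescale the gluon and light-quark fields by $g$ and the generators by $g^2$. The Hamiltonian, including the Pauli term, becomes $g^{-2}$ times a function with no explicit $g$, apart from ordering terms of higher order. Every commutator is proportional to $g^2$, so $g^2$ plays the role of Planck's constant.

The soft modes are eliminated by a unitary transformation, which generates only nested commutators. If the generators of each source are totally symmetrized, the result has the form

$$
H_{\rm eff}=\sum_{L\ge0}g^{2L-2}\,h_L(g^2T_1,g^2T_2,g\mathbf B). \tag{A1}
$$

The coefficients in $h_L$ do not depend on the representations, and $h_0$ is the classical effective Hamiltonian. A monomial of degree $d$ in the generators, linear in $\mathbf B$, is of order $\alpha_s^{d+L-1}$ relative to the Pauli term.

Every monomial contains $T_1$, since the Pauli vertex vanishes for a colorless source 1. Monomials without $T_2$ are one-body terms and are scaleless in the soft region. Through order $\alpha_s^2$, the remaining possibilities are

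$$
(d,L)=(2,0),\ (2,1),\ (3,0).
$$

A term with $d=2$ contracts $B^a$, $T_1^b$ and $T_2^c$ with an invariant tensor. Charge conjugation excludes $d^{abc}$ and leaves $f^{abc}T_1^bT_2^c$. This operator is odd under exchange of the two colors, so it has no matrix element within the antisymmetric representation.

Nor can it contribute through mixing with the symmetric representation. It is already linear in $\mathbf B$, and the field-free Hamiltonian does not mix the two representations.

Only the symmetrized classical term of degree three survives.

## Appendix B: Classical fields and integrals

### 1. Field equations

For color vectors write $(X,Y)=X^aY^a$ and $(X\wedge Y)^a=f^{abc}X^bY^c$. Place classical charges $Q_1$ at the origin and $Q_2$ at $\mathbf r$, and let $\mathbf y=\mathbf x-\mathbf r$. Take the background $\mathbf B^a=\mathbf Bn^a$ and define

$$
\mathbf D=\nabla+\tfrac12(\mathbf B\times\mathbf x)\,\omega,\qquad
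\omega X=g\,n\wedge X,\qquad \boldsymbol\mu=\frac{g\,c_F\,\mathbf s_1}{m_1}.
$$

With $\phi=A^0$, the required part of the Lagrangian is

$$
\begin{aligned}
L={}&\int d^3x\left[\tfrac12(\mathbf D\phi,\mathbf D\phi)+(\mathbf a,\mathbf j_c)-\tfrac12(\mathbf a,\mathcal K\mathbf a)\right]\\
&-g\sum_i(Q_i,\phi(\mathbf x_i))+\boldsymbol\mu\cdot(Q_1,\mathbf Bn+\mathbf D\times\mathbf a)_{\mathbf x=0},
\end{aligned} \tag{B1}
$$

where

$$
\mathbf j_c=g\,\phi\wedge\mathbf D\phi,\qquad
\mathcal K\mathbf a=-\mathbf D^2\mathbf a+2\,\mathbf B\times\omega\mathbf a .
$$

The mixing term $(\mathbf D\phi,\dot{\mathbf a})$ vanishes by the gauge condition.

The field $\mathbf a$ has two sources: the dipole, of degree one in the charges, and $\mathbf j_c$, of degree two. Their static interaction already has degree three. Further vertices raise the degree. A time derivative either raises it through Coulomb precession or adds a second power of $\boldsymbol\mu$. The complete degree-three term is therefore

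$$
\delta L=-\delta H=\int d^3x\,(\mathbf a_\mu,\mathbf j_c), \tag{B2}
$$

where $\mathbf a_\mu$ is the field of the dipole.

To first order in $\mathbf B$, Gauss's law is solved by

$$
\phi=\frac g{4\pi}\left[\frac{Q_1}{x}+\frac{(1-\theta\omega)Q_2}{y}\right],\qquad
\theta=\tfrac12\mathbf B\cdot(\mathbf r\times\mathbf x). \tag{B3}
$$

The dipole field obeys $\mathcal K\mathbf a_\mu=\nabla\delta^3(\mathbf x)\times\boldsymbol\mu\,Q_1+\mathbf D\chi$, where the multiplier $\chi$ enforces $\mathbf D\cdot\mathbf a_\mu=0$. The solution is $\mathbf a_\mu=\mathbf a_0Q_1+\mathbf a_1\,\omega Q_1$, with

$$
\mathbf a_0=\frac{\boldsymbol\mu\times\mathbf x}{4\pi x^3},\qquad
\mathbf a_1=\frac{\mathbf B(\boldsymbol\mu\cdot\hat{\mathbf x})-2\boldsymbol\mu(\mathbf B\cdot\hat{\mathbf x})}{8\pi},\qquad
\chi=\frac{\boldsymbol\mu\cdot\mathbf B}{4\pi x}\,\omega Q_1 . \tag{B4}
$$

Indeed, using $\nabla^2\hat{\mathbf x}=-2\hat{\mathbf x}/x^2$, one finds

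$$
-\nabla^2\mathbf a_1-(\mathbf B\times\mathbf x)\cdot\nabla\,\mathbf a_0+2\mathbf B\times\mathbf a_0
=\nabla\frac{\boldsymbol\mu\cdot\mathbf B}{4\pi x},
$$

$$
\nabla\cdot\mathbf a_1=-\tfrac12(\mathbf B\times\mathbf x)\cdot\mathbf a_0 .
$$

The only homogeneous solution with the scaling of $\mathbf a_1$ is a constant vector, which parity excludes.

### 2. The interaction energy

Define

$$
W=Q_1\wedge Q_2,\qquad C_i=Q_i\wedge W,\qquad
\mathbf J=\frac1x\nabla\frac1y-\frac1y\nabla\frac1x .
$$

At zeroth order in the background, $\mathbf j_c=g^3\,\mathbf J\,W/(16\pi^2)$. This current is contracted with $\mathbf a_1\,\omega Q_1$.

The first-order current is contracted with $\mathbf a_0Q_1$. Antisymmetry of $f^{abc}$ removes all its terms except

$$
\frac{g^3}{16\pi^2}\left[\frac{\mathbf B\times\mathbf x}{2xy}\,Q_2\wedge\omega Q_1
+\frac{\mathbf B\times\mathbf y}{2y^2}\,Q_2\wedge\omega Q_2\right].
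$$

Since $(Q_1,Q_2\wedge\omega Q_i)=(W,\omega Q_i)=g\,(n,C_i)$, Eq. (B2) becomes

$$
\delta L=\alpha_s^2\left[(n,C_1)(I_0+I_1)+(n,C_2)\,I_2\right], \tag{B5}
$$

with

$$
I_0=\int d^3x\;\mathbf a_1\cdot\mathbf J,\quad
I_1=\int d^3x\,\frac{\mathbf a_0\cdot(\mathbf B\times\mathbf x)}{2xy},\quad
I_2=\int d^3x\,\frac{\mathbf a_0\cdot(\mathbf B\times\mathbf y)}{2y^2}.
$$

Integrate over $x<R$, with $R\gg r$, and set

$$
\ell=\ln(R/r),\qquad \sigma_0=\boldsymbol\mu\cdot\mathbf B,\qquad \sigma_2=\mu^kt^{kl}B^l .
$$

The multipole expansion of $1/y$ gives

$$
\int\frac{d^3x}{4\pi x^2y}=1+\ell,\qquad
\int\frac{d^3x}{4\pi x^2y}\Big(\hat x^k\hat x^l-\tfrac13\delta^{kl}\Big)
=\frac{t^{kl}}5\Big(\frac13+\frac12\Big)=\frac{t^{kl}}6 . \tag{B6}
$$

These two integrals determine $I_1$. For $I_0$, integrate by parts and keep the surface term:

$$
\int d^3x\,J^k\hat x^l=\frac{4\pi}3\delta^{kl}+\int d^3x\,\frac{3\hat x^k\hat x^l-\delta^{kl}}{x^2y}
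=\frac{4\pi}3\delta^{kl}+2\pi t^{kl}. \tag{B7}
$$

The scalar part of $I_2$ is a total radial derivative,

$$
\frac{\sigma_0}3\int\frac{d^3x}{4\pi x^2}\,\partial_x\ln y=\frac{\ell\,\sigma_0}3 .
$$

Its tensor part follows by choosing $\boldsymbol\mu=\mathbf B=\hat{\mathbf r}$, so that $\sigma_2=\frac23$. The radial integral then leaves

$$
I_2=\frac14\int_0^\pi d\vartheta\,\sin^3\vartheta\,\big[\ell+(\pi-\vartheta)\cot\vartheta\big]=\frac\ell3+\frac19 .
$$

Altogether,

$$
I_0=-\frac{\sigma_0}6-\frac{\sigma_2}4,\qquad
I_1=\frac{1+\ell}3\,\sigma_0-\frac{\sigma_2}{12},\qquad
I_2=\frac\ell3\,\sigma_0+\frac{\sigma_2}6 . \tag{B8}
$$

### 3. Color projection

Replace the charges by symmetrized generators. The identities $\{T_1^a,T_1^b\}=\delta^{ab}/N+d^{abk}T_1^k$ and $f^{cae}f^{dbe}d^{abk}=\frac N2d^{cdk}$ give

$$
C_1^c=-\tfrac12T_2^c-\tfrac N4\,d^{cab}T_1^aT_2^b .
$$

In the antisymmetric representation, $T_i\to T/2$ and $T_1\cdot T_2=-(N+1)/(2N)$. Projecting the identity

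$$
\{T_1\cdot T_2,T_1^c\}=T_2^c/N+d^{cab}T_1^aT_2^b
$$

gives $d^{cab}T_1^aT_2^b\to-(N+2)T^c/(2N)$. Exchanging the two colors maps $C_1$ to $-C_2$. Hence

$$
C_1\to\frac N8\,T,\qquad C_2\to-\frac N8\,T . \tag{B9}
$$

The logarithm cancels. The combined integrand is absolutely integrable, so the result does not depend on the regulator:

$$
\delta L=\frac{N\alpha_s^2}8\,(n,T)\left(\frac{\sigma_0}6-\frac{\sigma_2}2\right). \tag{B10}
$$

Adding the tree term $\frac12(n,T)\sigma_0$, and the corresponding terms for quark 2, gives Eq. (5).

## Appendix C: Two checks of the static calculation

### 1. Gauge independence

In the background Feynman gauge $\chi=0$, and $\mathbf a_1$ gains the term $\sigma_0\hat{\mathbf x}/(8\pi)$. By Eq. (B7), this adds $\frac12\alpha_s^2\sigma_0(n,C_1)$ to $\delta L$.

The Coulomb interaction is now retarded, which adds $\frac12\alpha_s r\,(\dot Q_1,\dot Q_2)$. The precession equations give $\dot Q_2=\alpha_sW/r$ and a spin-dependent term $-\sigma_0\,n\wedge Q_1$ in $\dot Q_1$. Their product contributes $-\frac12\alpha_s^2\sigma_0(n,C_1)$, so the two changes cancel.

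### 2. The two-loop static potential

Apply Appendix A with no spin or background field. The only two-loop term that can violate Casimir scaling is then the classical term of degree four,

$$
V_{\rm cl}=-\frac{\alpha_s^3}{8\pi}\,(W,W)\int d^3x\;\mathbf J\cdot(-\nabla^2)^{-1}\mathbf J_\perp ,
$$

where $\mathbf J_\perp$ is the transverse part of $\mathbf J$.

The identity $\nabla^2\ln(x+y+r)=1/(xy)$ implies

$$
(-\nabla^2)^{-1}\mathbf J=\frac{\hat{\mathbf x}-\hat{\mathbf y}+2\hat{\mathbf r}}{x+y+r}.
$$

In prolate coordinates, with $u=r/(x+y)$, the integral without the transverse projection is

$$
\frac\pi r\int_0^1du\left[\Big(\frac8{u^2}-\frac4u+4\Big)\ln\frac{1+u}{1-u}-\frac{16}u+\frac8{1+u}\right]
=\frac\pi r\,(16-\pi^2).
$$

Because $\nabla\cdot\mathbf J=(4\pi/r)[\delta^3(\mathbf x)-\delta^3(\mathbf y)]$, the longitudinal part is $4\pi/r$. Subtracting it gives

$$
V_{\rm cl}=\frac{\alpha_s^3}{8r}\,(\pi^2-12)\,(W,W).
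$$

For a quark and an antiquark, the symmetrized $(W,W)$ equals $(N^2-1)/(4N)$ plus a multiple of $T_1\cdot T_2$. The octet potential therefore differs from the Casimir-scaled singlet potential by

$$
\frac{\alpha_s}{2Nr}\Big(\frac{\alpha_s}{4\pi}\Big)^2N^2\pi^2(\pi^2-12).
$$

This agrees with the diagrammatic two-loop result of Ref. [19].

## Appendix D: The binding correction

Consider one gluon exchange with one external field. The color factor is $f^{abc}T_1^bT_2^c$ if the field attaches to the exchanged gluon or enters through a commutator. These terms vanish in the antitriplet.

The other terms have color factor $\frac12\{T_i^a,T_1\cdot T_2\}\to-\frac23\cdot\frac12T^a$. They reproduce the Abelian problem with charges $\frac12$ in the field $\boldsymbol{\mathcal B}=g\mathbf B^aT^a$.

In this appendix let $\mathbf r=\mathbf x_1-\mathbf x_2$. The relevant terms of the Breit Hamiltonian in an external field are [8]

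$$
H_1=-\frac{\mathbf s_1\cdot\boldsymbol{\mathcal B}}{2m_1}\Big(1-\frac{p^2}{2m_1^2}\Big)
+\frac{V'}r\,\mathbf s_1\cdot\left[\mathbf r\times\Big(\frac{\boldsymbol\pi_1}{2m_1^2}-\frac{\boldsymbol\pi_2}{m_1m_2}\Big)\right], \tag{D1}
$$

where $\boldsymbol\pi_i=\mathbf p_i-\frac14\boldsymbol{\mathcal B}\times\mathbf x_i$. We may set $c_F=1$ in the correction terms. The D-wave admixture affects the moment only at order $v^4$.

The center of mass $\mathbf R$ is separated by multiplying the wave function by

$$
\exp\left[\tfrac i4(z_2-z_1)(\boldsymbol{\mathcal B}\times\mathbf R)\cdot\mathbf r\right].
$$

Terms containing the covariant total momentum are then odd in $\mathbf r$ and have no S-wave expectation value. The remaining momenta are

$$
\boldsymbol\pi_1=\mathbf p-\tfrac14(1-2z_1^2)\,\boldsymbol{\mathcal B}\times\mathbf r,\qquad
\boldsymbol\pi_2=-\mathbf p+\tfrac14(1-2z_2^2)\,\boldsymbol{\mathcal B}\times\mathbf r .
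$$

The S-wave average $\mathbf r\times(\boldsymbol{\mathcal B}\times\mathbf r)\to\frac23r^2\boldsymbol{\mathcal B}$ gives the first form of Eq. (6).

With reduced mass $m_r=m_1z_2=m_2z_1$, the Coulomb ground state has $\langle p^2\rangle=m_r^2v^2$ and $\langle rV'\rangle=m_rv^2$. Therefore

$$
\frac{\eta_1^{\rm bind}}{v^2}=-\frac{z_2^2}2+\frac{z_2(1-2z_1^2)}6+\frac{z_1(1-2z_2^2)}3
=\frac{(z_1-z_2)(2+z_1z_2)}6 .
$$

## Appendix E: Hyperfine splitting at second order in the source mass

At leading order in the matching coefficients, the relevant Hamiltonian of either source is

$$
H=H_0+\frac{K+\mathbf S\cdot\mathbf b}{M}+\frac{\mathbf S\cdot\mathbf o}{M^2}. \tag{E1}
$$

Here $H_0$ is the static Hamiltonian, $K=\boldsymbol\pi^2/2$, $\mathbf b=-g\mathbf B^aT^a$, and $\mathbf o$ is the spin–orbit operator.

Equation (3) gives the magnetic term with $M=2m_Q$. Lorentz invariance fixes the spin–orbit term in terms of the mass and magnetic moment, for any spin [20]. It can also be read off directly. Each quark carries half the charge and half the momentum, which turns $1/m_Q^2$ into $1/(4m_Q^2)$.

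The other dimension-six operators do not affect the splitting at this order:

- Darwin-type terms are independent of spin, including those enhanced by the diquark size.
- Quadrupole terms have no matrix element in a $j=\frac12$ cloud.
- A contact coupling of $\mathbf S$ to a light-quark axial current requires two gluon exchanges and one spin vertex. Its coefficient is at most of order $\alpha_s^2r/m_Q\sim\alpha_s/m_Q^2$.

Operators of higher dimension have relative size at most $\Lambda^2r^2\sim\Lambda^2/(m_Q\alpha_s)^2$.

Let $P$ project onto the chosen cloud, with static energy $E_0$, and let $\mathcal G=(1-P)/(E_0-H_0)$. Second-order perturbation theory adds

$$
\frac1{M^2}\,P(K+\mathbf S\cdot\mathbf b)\,\mathcal G\,(K+\mathbf S\cdot\mathbf b)P .
$$

For $j=\frac12$, rotational invariance requires

$$
P\,\mathbf b\,P=A\,\mathbf j,\qquad
P(K\mathcal G\mathbf b+\mathbf b\mathcal GK+\mathbf o)P=A_1\,\mathbf j,
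$$

$$
P\,b^k\mathcal G\,b^l\,P=A_2\,\delta^{kl}+iA_3\,\epsilon^{klm}j^m .
$$

These constants belong to the static theory. With a common subtraction prescription, they are the same for both sources.

Since $i\epsilon^{klm}S^kS^l=-S^m$ for every spin, the part of the energy that splits the doublet is

$$
\left(\frac AM+\frac{A_1-A_3}{M^2}\right)\mathbf S\cdot\mathbf j . \tag{E2}
$$

Thus $\lambda=(A_3-A_1)/A$ is common to the meson and the baryon, as used in Eq. (9).
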